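\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}

\title{Cliques and degree powers, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Chao, Dong, Shen, and Yang used entropy to bound the number of $t$-cliques in a graph in terms of the $\ell^p$-norm of its degree sequence. We give a short counting proof of their theorem for every real $p > 0$. For $1 \le p \le t-1$, we show that the number of $t$-cliques at each vertex is at most a fixed multiple of the $p$-th power of its degree, and then sum over the vertices. The case $0 < p < 1$ reduces to $p = 1$. The only tool needed is the convexity of power functions.
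\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Background.} A graph with small degrees cannot have many cliques, and two well-known theorems make this precise. Fix an integer $t \ge 3$, and write $k_t(G)$ for the number of $t$-cliques in a finite simple graph $G = (V, E)$.

The first theorem restricts the sum of the degrees. By Lov\'{a}sz's form \cite[Problem 13.31]{lovasz} of the Kruskal--Katona theorem \cite{katona,kruskal}, if $G$ has $\binom{u}{2}$ edges for a real $u \ge t$, then $k_t(G) \le \binom{u}{t}$. Keevash \cite{keevash} gave a short inductive proof of Lov\'{a}sz's result, and Chao and Yu \cite{chao_yu} gave an entropic one.

The second theorem restricts the largest degree. Among $n$-vertex graphs with all degrees at most $\Delta$, one maximizes $k_t(G)$ by forming as many disjoint $(\Delta+1)$-cliques as possible and one more clique on the remaining vertices. This was conjectured by Gan, Loh, and Sudakov \cite{gls} and proved by Chase \cite{chase}; see also \cite{chao_dong}.

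\paragraph{The generalization.} For a real $p > 0$, put $\|\bm{d}(G)\|_p = \bigl( \sum_{v \in V} \deg(v)^p \bigr)^{1/p}$. The two restrictions above correspond to $p = 1$ and $p \to \infty$ in the following question.

\begin{question} \label{ques:norm}
    How large can $k_t(G)$ be if $\|\bm{d}(G)\|_p \le C$?
\end{question}

Chao, Dong, Shen, and Yang \cite{cdsy} gave an asymptotically sharp answer. Their proof rests on an inequality from \cite{chao_yu} between the successive conditional entropies of a randomly ordered random clique. Hou and Zhao \cite{hou_zhao} later used the same inequality for hypergraphs with a given number of vertices.

\paragraph{Main result.} We give a new proof of the main theorem of \cite{cdsy}. For $x > t-1$, let
\[
h(x) = \frac{\binom{x}{t}}{x(x-1)^p}.
\]
If $p > t-1$, then $h$ is positive and tends to $0$ at both ends of $(t-1, \infty)$. It therefore attains its maximum over this interval at some $s_{\R}$, and its maximum over the integers $x \ge t$ at some $s_{\N}$.

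\begin{theorem}[{\cite[Theorem 3]{cdsy}}] \label{thm:main}
    Let $C > 0$, and assume that the graph $G$ satisfies $\|\bm{d}(G)\|_p \le C$.
    \begin{enumerate}[label=(\roman*), ref=(\roman*)]
        \item \label{psmall} For $0 < p \le t-1$, define $u > 1$ by $u(u-1)^p = C^p$. Then $k_t(G) \le \max \bigl\{ \binom{u}{t}, 0 \bigr\}$.
        \item \label{plarge} For $p > t-1$, we have $k_t(G) \le h(s_{\N}) \, C^p$.
    \end{enumerate}
\end{theorem}

For suitable $C$, equality holds for a single clique in \ref{psmall} and for disjoint $s_{\N}$-cliques in \ref{plarge}. The difficulty lies in \ref{psmall}, of which the entropic proof is the only earlier one known to us. We also remove entropy from the companion result for graphs of given order.

\begin{theorem}[{\cite[Theorem 4]{cdsy}}] \label{thm:order}
    Let $p > t-1$ and $u \ge s_{\R}$. Every graph $G$ on $n$ vertices with $\|\bm{d}(G)\|_p \le n^{1/p}(u-1)$ satisfies $k_t(G) \le \frac{n}{u} \binom{u}{t}$.
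\end{theorem}

\paragraph{Proof overview.} Let $k_t(v)$ count the $t$-cliques containing the vertex $v$. For $1 \le p \le t-1$ and $u \ge t$, we obtain Theorem~\ref{thm:main}\ref{psmall} by summing the stronger, local bound
\begin{equation} \label{eq:local}
    k_t(v) \le \binom{u-1}{t-1} \biggl( \frac{\deg(v)}{u-1} \biggr)^p \qquad \text{for every } v \in V.
\end{equation}
When $\deg(v) \le u-1$, the trivial bound $k_t(v) \le \binom{\deg(v)}{t-1}$ gives \eqref{eq:local} with exponent $t-1$. The main point is that \eqref{eq:local} always holds with exponent $1$, because the common neighborhood of a clique has no larger average degree than it would have in $K_u$. Together these two bounds cover all exponents between $1$ and $t-1$. For $p < 1$, we show that $G$ has at most $\binom{u}{2}$ edges and apply the case $p = 1$. We do not assume the Kruskal--Katona theorem.

Several ingredients come from earlier work. Bounding $k_t(v)$ separately for large and small degrees is the plan of Keevash's proof \cite{keevash}, which contains \eqref{eq:local} for $t = 3$ and $p = 1$. Comparing consecutive clique counts through common neighborhoods is a standard device in the spirit of Moon and Moser \cite{moon_moser}; see \cite[Lemma 1.6]{post} for a recent use. Inequality \eqref{eq:z_square} below is a case of a bound of Bollob\'{a}s and Erd\H{o}s \cite{bollobas_erdos}, and it also follows from Stanley's eigenvalue bound \cite{stanley}. The one-line proof of Theorem~\ref{thm:main}\ref{plarge} is that of \cite{cdsy}.

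\paragraph{Paper organization.} Section~\ref{sec:prelim} contains the lemma on common neighborhoods. Section~\ref{sec:psmall} treats $p \le t-1$, and Section~\ref{sec:plarge} treats $p > t-1$. We comment on the scope of the method in Section~\ref{sec:remark}.

\section{Counting preliminaries} \label{sec:prelim}

Note that $\sum_{v \in V} k_t(v) = t \, k_t(G)$, and that $x(x-1)^p$ is strictly increasing for $x \ge 1$. The \emph{common neighborhood} of a clique $Q$ is the set of vertices adjacent to every vertex of $Q$. We write $e(L)$ for the number of edges inside $L \subseteq V$.

\begin{lemma} \label{lem:nbhd}
    Let $p \ge 1$ and $u > 1$, and assume $\sum_{v \in V} \deg(v)^p \le u(u-1)^p$. If $L$ is the common neighborhood of a $j$-clique $Q$, then $2e(L) \le (u-j-1)|L|$.
\end{lemma}

\begin{proof}
    We may assume that $L$ is nonempty. Put $\delta = 2e(L)/|L|$, so that $|L| \ge \delta+1$. Every vertex of $Q$ has degree at least $|L|+j-1 \ge \delta+j$, and the degrees in $G$ of the vertices of $L$ average at least $\delta+j$. So $Q \cup L$ has at least $\delta+j+1$ vertices, and their degrees average at least $\delta+j$. Since $x^p$ is convex and increasing,
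    \[
    (\delta+j+1)(\delta+j)^p \le \sum_{v \in Q \cup L} \deg(v)^p \le u(u-1)^p.
    \]
    Hence $\delta+j+1 \le u$.
\end{proof}

\section{Counting \texorpdfstring{$t$}{t}-cliques for small \texorpdfstring{$p$}{p}} \label{sec:psmall}

Here we prove Theorem~\ref{thm:main}\ref{psmall}. We may assume that $G$ contains a $t$-clique. Its vertices give $t(t-1)^p \le C^p = u(u-1)^p$, and so $u \ge t$.

\subsection{The case \texorpdfstring{$1 \le p \le t-1$}{1 <= p <= t-1}} \label{sec:convex}

Fix a vertex $v$ of degree $d$. Let $N_j$ be the number of ordered $j$-cliques $(v_1, \dots, v_j)$ with $v_1 = v$, so that $N_2 = d$ and $N_t = (t-1)! \, k_t(v)$. An ordered $j$-clique with common neighborhood $L$ can be continued by one vertex in $|L|$ ways, and by two vertices in $2e(L)$ ways. Summing Lemma~\ref{lem:nbhd} over the ordered $j$-cliques that start at $v$, we get $N_{j+2} \le (u-j-1) N_{j+1}$ for $j = 1, \dots, t-2$. Therefore
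\[
k_t(v) \le \frac{d \, (u-2) \cdots (u-t+1)}{(t-1)!} = \binom{u-1}{t-1} \frac{d}{u-1}.
\]
As $p \ge 1$, this proves \eqref{eq:local} when $d \ge u-1$. When $t-1 \le d < u-1$, we use instead
\[
k_t(v) \le \binom{d}{t-1} = \binom{u-1}{t-1} \prod_{i=0}^{t-2} \frac{d-i}{u-1-i} \le \binom{u-1}{t-1} \biggl( \frac{d}{u-1} \biggr)^{t-1},
\]
which proves \eqref{eq:local} as $p \le t-1$. When $d < t-1$, we have $k_t(v) = 0$. So \eqref{eq:local} holds at every vertex, and summing gives
\[
k_t(G) \le \frac{1}{t} \binom{u-1}{t-1} \frac{C^p}{(u-1)^p} = \frac{u}{t} \binom{u-1}{t-1} = \binom{u}{t}.
\]

\subsection{The case \texorpdfstring{$0 < p < 1$}{0 < p < 1}} \label{sec:concave}

Let $m = |E|$. It suffices to show $2m \le u(u-1)$, since Section~\ref{sec:convex} then applies with $p = 1$ and the same $u$. Write $d_x = \deg(x)$, and let $z$ be the average of $\sqrt{d_x d_y}$ over the edges $xy$. Using $a + b \ge 2\sqrt{ab}$ on each edge, and then the convexity of $x^{p-1}$ and of $x^2$ respectively, we obtain
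\begin{gather}
    u(u-1)^p \ge \sum_{x \in V} d_x^p = \sum_{xy \in E} \bigl( d_x^{p-1} + d_y^{p-1} \bigr) \ge 2m z^{p-1}, \label{eq:z_power} \\
    (2m)^2 = \Bigl( \sum_{x \in V} d_x \Bigr)^2 \ge \sum_{x \in V} d_x^2 + 2 \sum_{xy \in E} d_x d_y = \sum_{xy \in E} \bigl( d_x + d_y + 2 d_x d_y \bigr) \ge 2m (z + z^2). \label{eq:z_square}
\end{gather}
By \eqref{eq:z_square} we have $2m \ge z(z+1)$. So \eqref{eq:z_power} yields $u(u-1)^p \ge (z+1)z^p$, that is, $z \le u-1$. Now \eqref{eq:z_power} gives $2m \le u(u-1)^p z^{1-p} \le u(u-1)$. This proves Theorem~\ref{thm:main}\ref{psmall}. \qed

\section{Counting \texorpdfstring{$t$}{t}-cliques for large \texorpdfstring{$p$}{p}} \label{sec:plarge}

For $p > t-1$, the trivial bound $k_t(v) \le \binom{\deg(v)}{t-1}$ is enough at every vertex.

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}\ref{plarge}}{Theorem 1(ii)}}

A vertex $v$ of degree $d \ge t-1$ has $\frac{1}{t} k_t(v) \le \frac{1}{t} \binom{d}{t-1} = h(d+1) \, d^p \le h(s_{\N}) \, d^p$, and the other vertices lie in no $t$-clique. Summing over the vertices gives $k_t(G) \le h(s_{\N}) \, C^p$. \qed

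\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:order}}{Theorem 2}}

The function $q(x) = \sum_{i=1}^{t-1} \frac{x-1}{x-i}$ is strictly decreasing on $(t-1, \infty)$, and $(x-1)h'(x)/h(x) = q(x) - p$. Hence $0 < q(u) \le q(s_{\R}) = p$. If $v$ has degree $d \ge t-1$, then Bernoulli's inequality $1 + \alpha(y-1) \le y^{\alpha}$, valid for $y > 0$ and $\alpha \ge 1$, gives
\[
k_t(v) \le \binom{d}{t-1} = \binom{u-1}{t-1} \prod_{i=1}^{t-1} \biggl( 1 + \frac{u-1}{u-i} \Bigl( \frac{d}{u-1} - 1 \Bigr) \biggr) \le \binom{u-1}{t-1} \biggl( \frac{d}{u-1} \biggr)^{q(u)}.
\]
Here the $i$-th factor equals $\frac{d+1-i}{u-i}$ and is positive. By hypothesis, the $p$-th powers of the $n$ numbers $\deg(v)/(u-1)$ average at most $1$. By the power mean inequality, so do their $q(u)$-th powers. Summing over the vertices gives $k_t(G) \le \frac{n}{t} \binom{u-1}{t-1} = \frac{n}{u} \binom{u}{t}$. \qed

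\section{Concluding remarks} \label{sec:remark}

Inequality \eqref{eq:local} can be rewritten as $k_t(v) \le t \, h(u) \deg(v)^p$. So for $p \ge 1$, both parts of Theorem~\ref{thm:main} come from a local inequality of the same form, with $u$ determined by $C$ when $p \le t-1$ and with $u = s_{\N}$ when $p > t-1$.

The paper \cite{cdsy} also extends Theorem~\ref{thm:main} to uniform hypergraphs, and we have not reproved that extension. The proof of Lemma~\ref{lem:nbhd} does not carry over directly, because the two-vertex continuations of a clique $Q$ say nothing about hyperedges with three or more vertices outside $Q$. It would be interesting to find a hypergraph analogue of \eqref{eq:local}.

\end{document}
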